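\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\di}{\mathtt{di}}
\newcommand{\cd}{\mathtt{cd}}
\newcommand{\cs}{\mathtt{cs}}
\newcommand{\cc}{\mathtt{cc}}
\newcommand{\ov}{\mathtt{ov}}
\DeclareMathOperator{\code}{code}

\title{Deciding Circular-Arc Graph Isomorphism in Logspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that canonical representations of circular-arc (CA) graphs can be computed in logspace. Chandoo (2015) showed this for uniform CA graphs and obtained an $\mathcal{O}(k+\log n)$ space bound in general, where the parameter $k$ can be as large as $n$. Both results follow from ours. Like Chandoo, we flip arcs in order to apply the canonization of interval matrices by Köbler et al.~(2013). We choose the arcs to be flipped separately in each co-component of the overlap graph, and show that they can be read off from two endpoints and one of Gallai's edge classes. This replaces the analysis of uniform and non-uniform graphs as well as the brute-force search.
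\end{abstract}

\section{Introduction}

A CA representation of a graph assigns arcs of a circle to the vertices in such a way that the adjacent pairs are exactly those with intersecting arcs. The graphs that have one are the CA graphs, and the set of arcs used is the model. An algorithm solves the canonical representation problem if it finds a representation of each CA graph and gives isomorphic graphs the same model. Isomorphism can then be decided by comparing models.

Logspace solutions are known for interval graphs \cite{kklv}, proper CA graphs \cite{kkvproper} and Helly CA graphs \cite{kkv}. Chandoo \cite{cha} extended the last result to a class he called uniform CA graphs. For arbitrary CA graphs he achieved space $\mathcal{O}(k+\log n)$, where $k$ counts the vertices that overlap all three members of a certain kind of triangle. His later paper \cite{cha2} reduces the general problem to a restricted class of matrices. As for time, Hsu's isomorphism test \cite{hsu} was refuted in \cite{cur}, and a polynomial-time test was announced in \cite{npz}. Krawczyk gave polynomial-time and then linear-time algorithms \cite{kra19,kra24}, based on a description of all normalized models. We know of no earlier logspace algorithm for the whole class.

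We solve the canonical representation problem for all CA graphs in space $\mathcal{O}(\log n)$ (Corollary~\ref{cor:main}), which contains both bounds of \cite{cha}. Three results are used without proof: Hsu's normalization lemma, the canonization of interval matrices \cite{kkv}, and Reingold's connectivity algorithm. The first two are also the starting point of \cite{cha}. From there, \cite{cha} classifies triangles of overlapping arcs and the positions of all other arcs relative to them. We need only one rule for an arc overlapped by two others, and one elementary lemma about graphs.

Most of the ingredients are known. Flipping is due to McConnell \cite{mcc}. It was used for canonization in \cite{kkv} and put in terms of candidate functions in \cite{cha}. Decomposing the overlap graph is the approach of Hsu and Krawczyk. Edge classes and Lemma~\ref{lem:cut} are due to Gallai \cite{gal}, and forcing relations akin to ours occur in \cite{mcc,kkv,fhs,cha}. Our contribution consists of two observations: the flip set can be chosen one co-component at a time, and at a suitable point of the circle a single edge class determines which arcs pass through it.

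Section~2 reduces the problem from graphs to matrices. Section~3 shows that it suffices to list candidates for the flip set of each co-component. Section~4 proves Gallai's lemma, and Section~5 uses it to produce the list.

\section{Preliminaries}

Graphs are finite and simple, and $N[v]$ is the closed neighborhood of $v$. A vertex adjacent to all others is \emph{universal}, and distinct vertices with equal closed neighborhoods are \emph{twins}. We freely compose a constant number of logspace computations. The connected components of an undirected graph are computable in logspace by Reingold's theorem \cite{rei}.

\subsection{Circular-Arc Matrices and Representations}

We take all endpoints of a representation $\rho$ to be distinct and number them $1,\dots,2n$ clockwise. The arc $\rho(v)=[l(v),r(v)]$ runs clockwise from its left endpoint $l(v)$ to its right endpoint $r(v)$. The model $\rho(V)$ is the set of these pairs of numbers, written as a sorted list. If $l(v)<r(v)$ for all $v$, then $\rho$ is an \emph{interval representation}. Whenever some point of the circle is uncovered, numbering from that point gives an interval representation.

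An ordered pair of arcs $A,B$ has exactly one of five types:
\begin{center}
\begin{tabular}{llc}
type & meaning & endpoints of $A$ lying in $B$\\ \hline
$\di$ & $A$ and $B$ are disjoint & 0\\
$\cs$ & $A$ contains $B$ & 0\\
$\ov$ & $A$ and $B$ overlap: their endpoints alternate & 1\\
$\cd$ & $A$ is contained in $B$ & 2\\
$\cc$ & $A$ and $B$ together cover the circle & 2
\end{tabular}
\end{center}
An \emph{intersection matrix} $\mu$ on $V$ assigns a type $\mu_{u,v}$ to all $u\neq v$ in $V$, where $\mu_{v,u}$ arises from $\mu_{u,v}$ by exchanging $\cd$ and $\cs$. Its restriction to $C\subseteq V$ is $\mu[C]$, and isomorphisms are bijections that preserve entries. We say that $\rho$ represents $\mu$ if $\rho(u),\rho(v)$ always have type $\mu_{u,v}$. A matrix with a representation is a \emph{CA matrix}, and one with an interval representation is an \emph{interval matrix}.

\begin{theorem}[{Köbler, Kuhnert, Verbitsky \cite[Theorem 5.5]{kkv}}]\label{thm:kkv}
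An interval representation of a given interval matrix can be computed in logspace in such a way that isomorphic matrices receive equal models.
\end{theorem}

We will have to remember which arcs were flipped. A \emph{marked matrix} is a pair $(\nu,X)$ of an intersection matrix and a set of its vertices, and isomorphisms of marked matrices must preserve this set. It is known that Theorem~\ref{thm:kkv} extends to marked matrices \cite{cha,cha2}. The Appendix derives the following form from the statement above.

\begin{lemma}\label{lem:marked}
There is a logspace algorithm that, given a marked matrix $(\nu,X)$ on $V$, rejects if $\nu$ is not an interval matrix and otherwise outputs an interval representation $\sigma$ of $\nu$. Two accepted inputs have the same value of $\code(\nu,X):=(\sigma(V),\sigma(X))$ iff they are isomorphic.
\end{lemma}

\subsection{Normalized Representation}

For a graph $G$ without universal vertices, the \emph{neighborhood matrix} $\lambda_G$ is given by the first applicable line of
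\[
(\lambda_G)_{u,v}=
\begin{cases}
\di & \text{if $u$ and $v$ are not adjacent,}\\
\cd & \text{if } N[u]\subsetneq N[v],\\
\cs & \text{if } N[v]\subsetneq N[u],\\
\cc & \text{if $N[w]\subseteq N[u]$ for all $w\notin N[v]$, and $N[w]\subseteq N[v]$ for all $w\notin N[u]$,}\\
\ov & \text{otherwise.}
\end{cases}
\]
It is computable in logspace. Every representation of $\lambda_G$ is a representation of $G$, and such representations are called normalized. Hsu proved that $\lambda_G$ is a CA matrix if $G$ is a CA graph with neither twins nor universal vertices (\cite[Corollary 2.3]{hsu}; see also \cite{fhs}). The errors later found in \cite{hsu} do not concern this statement. Twins are easily admitted.

\begin{lemma}\label{lem:norm}
A graph $G$ without universal vertices is a CA graph iff $\lambda_G$ is a CA matrix.
\end{lemma}
\begin{proof}
Only the forward direction needs an argument. Keep one vertex of each twin class. The resulting CA graph has neither twins nor universal vertices, and its neighborhood matrix is a restriction of $\lambda_G$. By Hsu's result this restriction has a representation. In $\lambda_G$, twins have the entry $\ov$ between them and equal entries toward all other vertices. So we can replace each arc by slightly rotated copies, one for each member of its twin class.
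\end{proof}

\section{Flip Trick}

To \emph{flip} an arc $[l,r]$ is to replace it by $[r,l]$. Flipping the first arc of a pair changes the type by $\di\leftrightarrow\cs$ and $\cd\leftrightarrow\cc$. Flipping the second changes it by $\di\leftrightarrow\cd$ and $\cs\leftrightarrow\cc$. The type $\ov$ never changes. These rules define, for any intersection matrix $\mu$, the matrix $\mu^{(X)}$ in which the vertices of $X$ are flipped. Flipping the arcs of $X$ turns representations of $\mu$ into representations of $\mu^{(X)}$, and conversely.

The method of \cite{cha} is to list an isomorphism-invariant family of sets containing some $X$ for which $\mu^{(X)}$ is an interval matrix. Such a family cannot always be small. Take the neighborhood matrix of the complement of a perfect matching with $m$ pairs. The set $X$ cannot contain a whole pair, which would give an entry $\cc$, and it cannot avoid two pairs, which would leave an induced 4-cycle. So $X$ has at least $2^{m-1}$ images under automorphisms. We therefore assemble $X$ from independent pieces.

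\begin{definition}
The \emph{overlap graph} of an intersection matrix $\mu$ on $V$ has vertex set $V$ and the edges $uv$ with $\mu_{u,v}=\ov$. The \emph{co-components} of $\mu$ are the vertex sets of the connected components of the complement of this graph. A subset $Y$ of a co-component $C$ is a \emph{flip set for $C$} if $\mu[C]^{(Y)}$ is an interval matrix which, in case $C\neq V$, has no entry $\di$.
\end{definition}

All entries between different co-components are $\ov$, and they remain so under flipping.

\begin{definition}[Local candidate function]
Let $f$ assign to each intersection matrix a family of subsets of its vertices. We call $f$ a \emph{local candidate function} if:
\begin{enumerate}
\item For each CA matrix $\mu$ and each co-component $C$ of $\mu$, there is a $Z\in f(\mu)$ such that $Z\cap C$ is a flip set for $C$.
\item Each isomorphism from $\mu$ to $\mu'$ maps $f(\mu)$ onto $f(\mu')$.
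\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:flip}
If some local candidate function $f$ is computable in logspace, then CA matrices can be recognized and canonically represented in logspace.
\end{theorem}
\begin{proof}
On input $\mu$, proceed as follows.
\begin{enumerate}
\item For each co-component $C$, consider those sets $Y=Z\cap C$ with $Z\in f(\mu)$ that are flip sets for $C$. Reject if there are none. Otherwise let $Y_C$ be the first one for which $\code(\mu[C]^{(Y)},Y)$ is lexicographically least.
\item Let $X=\bigcup_C Y_C$. Apply Lemma~\ref{lem:marked} to $(\mu^{(X)},X)$, flip the arcs of $X$ back, and output the result.
\end{enumerate}
This takes logarithmic space, since step~1 only has to store a vertex of $C$ and the indices of the current and the best candidate. By the first condition on $f$, step~1 rejects no CA matrix.

Suppose that step~1 succeeds. We claim that $\mu^{(X)}$ is an interval matrix, so that the output represents $\mu$. With one co-component this holds by definition. With co-components $C_1,\dots,C_m$, $m\geq 2$, each $\mu^{(X)}[C_i]$ is represented by pairwise intersecting intervals. Its sequence of endpoints is therefore a sequence $L_i$ of left endpoints followed by a sequence $R_i$ of right endpoints. In the sequence
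\[
L_1L_2\cdots L_m\,R_1R_2\cdots R_m
\]
the types within each $C_i$ are unchanged, and intervals from different co-components overlap. Hence it represents $\mu^{(X)}$.

For canonicity, let $\pi$ be an isomorphism from $\mu$ to $\mu'$, and let $X'$ be the set computed for $\mu'$. Then $\pi$ maps each co-component $C$ to a co-component $C'$. By the second condition on $f$, it maps the flip sets considered for $C$ onto those considered for $C'$, and it preserves their codes. So the least codes agree, which means that
\[
(\mu^{(X)}[C],\,X\cap C)\;\cong\;(\mu'^{(X')}[C'],\,X'\cap C').
\]
Since all entries between co-components are $\ov$, these isomorphisms combine to give $(\mu^{(X)},X)\cong(\mu'^{(X')},X')$. In both runs, step~2 therefore obtains the same intervals and flips the same ones.
\end{proof}

\section{Edge Classes}

Let $H=(V,E)$ be a graph. Two distinct edges $uv$ and $uw$ are \emph{linked} if $vw\notin E$. The classes of the equivalence relation on $E$ generated by linking are the \emph{edge classes} of $H$. The following lemma is a consequence of Gallai's decomposition theorem \cite{gal}. We give a direct proof along the classical lines.

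\begin{lemma}\label{lem:cut}
If $|V|\geq 2$ and the complement of $H$ is connected, then there is a set $\emptyset\neq M\subsetneq V$ such that the edges between $M$ and $V\setminus M$, if any, all lie in one edge class.
\end{lemma}
\begin{proof}
If $H$ is disconnected, let $M$ be a component. Otherwise choose an edge class $F$ whose set $W$ of incident vertices is as large as possible.

\emph{First, $W=V$.} A vertex $x\notin W$ is adjacent to both ends or to neither end of each edge of $F$, since otherwise an edge at $x$ would be linked to that edge. As $(W,F)$ is connected, $x$ is adjacent to all of $W$ or to none of $W$. Suppose that $W\neq V$. Vertices of the second kind exist because the complement of $H$ is connected. One of them, $z$, has a neighbor $y$ of the first kind because $H$ is connected. Now $yz$ is linked to $yw$ for every $w\in W$, so its class contradicts the choice of $F$.

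\emph{Second, no triangle has exactly one edge in $F$.} Say that $x$ \emph{sees} an edge $uv\in F$ if $xu,xv\in E\setminus F$. Suppose that it does, and let $uw$ be linked to $uv$. Since $uw\in F$ and $ux\notin F$, these two edges are distinct and not linked, so $xw\in E$. The edge $xw$ is linked to $xv$ and hence lies outside $F$. Thus $x$ sees $uw$, and by induction it sees every edge of $F$. This is impossible, because $x\in W$ is itself an end of such an edge.

Now fix a vertex $v$ and let $M=\{u\mid uv\in F\}$. This set omits $v$ and is non-empty because $W=V$. Consider an edge $ux\notin F$ with $u\in M$. It is distinct from $uv$ and not linked to it, so $xv\in E$. The second claim gives $xv\in F$, that is, $x\in M$. So every edge leaving $M$ lies in $F$.
\end{proof}

\section{A Candidate Function for All CA Graphs}

Let $\mu$ be an intersection matrix with overlap graph $H=(V,E)$, and let $uv\in E$. We call the ordered pair $(u,v)$ \emph{true} in a representation $\rho$ of $\mu$ if $r(u)\in\rho(v)$. Since the four endpoints alternate, $(v,u)$ is true iff $l(u)\in\rho(v)$. Exactly one of the two pairs is true.

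\begin{definition}
The \emph{forcing graph} of $\mu$ is the undirected graph whose nodes are the pairs $(u,v)$ with $uv\in E$, and which has the following edges for all linked $uv,uw\in E$:
\begin{enumerate}
\item If $\mu_{v,w}\in\{\cd,\cs\}$, join $(u,v)$ to $(u,w)$, and $(v,u)$ to $(w,u)$.
\item If $\mu_{v,w}\in\{\di,\cc\}$, join $(u,v)$ to $(w,u)$, and $(v,u)$ to $(u,w)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:force}
Let $\rho$ represent $\mu$ and let $F$ be an edge class of $H$. Then the set of pairs $(u,v)$ with $uv\in F$ that are true in $\rho$ is a connected component of the forcing graph.
\end{lemma}
\begin{proof}
Let $uv$ and $uw$ be linked. Each of $\rho(v),\rho(w)$ contains exactly one endpoint of $\rho(u)$. If these two arcs are nested, they contain the same one. If they are disjoint or cover the circle, they contain different ones. In either case the forcing graph joins the two true pairs to each other and the two false pairs to each other. Hence no edge of the forcing graph leaves the set in question, and chains of linked edges in $F$ connect all its members.
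\end{proof}

For a vertex $a$ and a set $D$ that is a component of the forcing graph or empty, define the \emph{endpoint sets}
\begin{align*}
L(a,D)&=\{\,c\neq a \mid \mu_{a,c}\in\{\cd,\cc\}\text{ or }(c,a)\in D\,\},\\
R(a,D)&=\{\,c\neq a \mid \mu_{a,c}\in\{\cd,\cc\}\text{ or }(a,c)\in D\,\}.
\end{align*}

\begin{theorem}\label{thm:cand}
The mapping
\[
f(\mu)=\{\,S\cup S' \mid \text{$S$ and $S'$ are endpoint sets of $\mu$, possibly equal}\,\}
\]
is a local candidate function, and it is computable in logspace.
\end{theorem}
\begin{proof}
The definition of $f$ is invariant under isomorphisms. A component of the forcing graph can be named by one of its nodes, so $f(\mu)$ can be listed in logspace by Reingold's theorem.

It remains to find a flip set for a co-component $C$ of a CA matrix $\mu$. We may assume that $|V|\geq2$, since otherwise every set is a flip set. Fix a representation $\rho$ of $\mu$. Let $F$ be an edge class or empty, and let $e$ be an endpoint of an arc $\rho(a)$. Then
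\[
S_F(e)=\{\,c\neq a \mid e\in\rho(c)\text{ and } ac\notin E\setminus F\,\}
\]
is an endpoint set. To see this, let $D$ consist of the true pairs of $F$, so that $D$ is empty or a component by Lemma~\ref{lem:force}. If $ac\notin E$, then $e\in\rho(c)$ iff $\mu_{a,c}\in\{\cd,\cc\}$. If $ac\in F$, then $l(a)\in\rho(c)$ iff $(c,a)\in D$, and $r(a)\in\rho(c)$ iff $(a,c)\in D$. Thus $S_F(l(a))=L(a,D)$ and $S_F(r(a))=R(a,D)$.

\emph{Case $C=V$.} Lemma~\ref{lem:cut} gives a set $\emptyset\neq M\subsetneq V$ and a set $F$, an edge class or empty, that contains every edge leaving $M$. Somewhere on the circle, an endpoint $e$ of a vertex $a\in M$ is immediately followed by an endpoint $e'$ of a vertex $b\notin M$. Let $p$ be a point in the gap between them. We claim that
\[
\{\,c\mid p\in\rho(c)\,\}=S_F(e)\cup S_F(e').
\]
An arc other than $\rho(a)$ contains $p$ iff it contains $e$, and an arc other than $\rho(b)$ contains $p$ iff it contains $e'$. This proves ``$\supseteq$''. Conversely, let $p\in\rho(c)$. If $c\notin M$, then $c\neq a$ and $ac\notin E\setminus F$, so $c\in S_F(e)$. If $c\in M$, then in the same way $c\in S_F(e')$. This proves the claim. Flipping this member of $f(\mu)$ leaves $p$ uncovered, so it is a flip set for $V$.

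\emph{Case $C\neq V$.} Pick $a\notin C$. Every $c\in C$ overlaps $a$. Since $C$ is connected in the complement of $H$, all edges $ac$ with $c\in C$ lie in one class $F$. Hence $Y=S_F(l(a))\cap C$ consists of the vertices of $C$ whose arcs contain $l(a)$. Each arc of $C$ contains exactly one endpoint of $\rho(a)$, so after flipping $Y$ all arcs of $C$ avoid $l(a)$ and contain $r(a)$. Therefore $\mu[C]^{(Y)}$ is an interval matrix with no entry $\di$.
\end{proof}

\begin{corollary}\label{cor:main}
The canonical representation, recognition and isomorphism problems for CA graphs are solvable in logspace.
\end{corollary}
\begin{proof}
Delete the universal vertices of the input graph $G$. The remaining graph $G'$, on $n'\geq0$ vertices, has no universal vertex. Apply Theorems~\ref{thm:flip} and~\ref{thm:cand} to $\lambda_{G'}$. If this matrix is rejected, then by Lemma~\ref{lem:norm} neither $G'$ nor $G$ is a CA graph. Otherwise we obtain a canonical representation of $G'$. Give the $j$-th universal vertex the arc $[2n'+2j,\,2n'+2j-1]$, which contains all endpoints. The result represents $G$, and its model depends only on the isomorphism type of $G$.
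\end{proof}

\subsection*{Conclusion}

Corollary~\ref{cor:main} removes both the parameter and the uniformity assumption from the results of \cite{cha}. It also answers the question raised there whether CA graphs can be recognized in logspace. Since isomorphism is logspace-hard already for interval graphs \cite{kklv}, CA graph isomorphism is logspace-complete. Theorems~\ref{thm:flip} and~\ref{thm:cand} use no property of neighborhood matrices, so they also cover the restricted CA matrices of \cite{cha2}.

\begin{thebibliography}{99}
\bibitem{cha} M.~Chandoo. Deciding circular-arc graph isomorphism in parameterized logspace. In \emph{STACS 2016}, LIPIcs 47, 26:1--26:13. arXiv:1507.03348, 2015.
\bibitem{cha2} M.~Chandoo. Canonical representations for circular-arc graphs using flip sets. \emph{Algorithmica} 80, 2018. arXiv:1702.05763.
\bibitem{cur} A.~R. Curtis, M.~C. Lin, R.~M. McConnell, Y.~Nussbaum, F.~J. Soulignac, J.~P. Spinrad and J.~L. Szwarcfiter. Isomorphism of graph classes related to the circular-ones property. \emph{Discrete Math. Theor. Comput. Sci.} 15(1):157--182, 2013.
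\bibitem{fhs} M.~Francis, P.~Hell and J.~Stacho. Forbidden structure characterization of circular-arc graphs and a certifying recognition algorithm. In \emph{SODA 2015}. arXiv:1408.2639.
\bibitem{gal} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 18:25--66, 1967.
\bibitem{hsu} W.-L. Hsu. $O(M\cdot N)$ algorithms for the recognition and isomorphism problems on circular-arc graphs. \emph{SIAM J. Comput.} 24(3):411--439, 1995.
\bibitem{kklv} J.~Köbler, S.~Kuhnert, B.~Laubner and O.~Verbitsky. Interval graphs: canonical representations in logspace. \emph{SIAM J. Comput.} 40(5):1292--1315, 2011.
\bibitem{kkvproper} J.~Köbler, S.~Kuhnert and O.~Verbitsky. Solving the canonical representation and star system problems for proper circular-arc graphs in logspace. In \emph{FSTTCS 2012}. arXiv:1202.4406.
\bibitem{kkv} J.~Köbler, S.~Kuhnert and O.~Verbitsky. Helly circular-arc graph isomorphism is in logspace. In \emph{MFCS 2013}. Also ECCC report TR13-074.
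\bibitem{kra19} T.~Krawczyk. Testing isomorphism of circular-arc graphs -- Hsu's approach revisited. arXiv:1904.04501, 2019.
\bibitem{kra24} T.~Krawczyk. On the structure of normalized models of circular-arc graphs -- Hsu's approach revisited. arXiv:2411.13374, 2024.
\bibitem{mcc} R.~M. McConnell. Linear-time recognition of circular-arc graphs. \emph{Algorithmica} 37(2):93--147, 2003.
\bibitem{npz} R.~Nedela, I.~Ponomarenko and P.~Zeman. Testing isomorphism of circular-arc graphs in polynomial time. arXiv:1903.11062, 2019.
\bibitem{rei} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55(4), Article 17, 2008.
\end{thebibliography}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:marked}]
We encode the marks in a larger matrix $\nu^*$. For each $v\in V$ add a set $T_v$ of new vertices, three if $v\in X$ and two otherwise. They overlap each other and are contained in $v$. For $u\neq v$, every entry from $T_u\cup\{u\}$ to $T_v\cup\{v\}$ is $\nu_{u,v}$. If $\nu$ is an interval matrix, then so is $\nu^*$: insert the left endpoints of $T_v$ just after $l(v)$ and its right endpoints, in the same order, just before $r(v)$.

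Run the algorithm of Theorem~\ref{thm:kkv} on $\nu^*$, enforcing its space and time bounds. Reject unless it returns an interval representation of $\nu^*$. Otherwise delete the new intervals and renumber the endpoints to obtain $\sigma$.

The sets $V$ and $X$ can be recovered from the entries of $\nu^*$. Indeed, two vertices lie in a common $T_v$ iff they overlap and have equal entries toward all other vertices. For if $x\in T_u\cup\{u\}$ overlaps a vertex $y$ outside this set, then some member of the set is nested with $x$ but overlaps $y$. This identifies the sets $T_v$ and hence $V$. Among the vertices of $V$ containing the members of $T_v$, the vertex $v$ is the one contained in all the others, and $v\in X$ iff $|T_v|=3$.

Now let $(\nu,X)$ and $(\nu',X')$ be accepted inputs on $V$ and $V'$, with outputs $\sigma$ and $\sigma'$. If they are isomorphic, then so are the two enlarged matrices, which therefore receive the same model. Matching vertices with equal intervals is an isomorphism between the enlarged matrices. By the previous paragraph it maps $V$ onto $V'$ and $X$ onto $X'$, so the codes agree. Conversely, if the codes agree, then $(\sigma')^{-1}\circ\sigma$ is an isomorphism of the marked matrices.
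\end{proof}

\end{document}
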